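\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{center}
\begin{Large}
{\bf A plane wave proof of the local Weyl law for boundary value problems and of the exchange hole formula in general domains}
\end{Large}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a one-page proof of B.~Schmidt's local Weyl law for the Laplacian under general boundary conditions. A plane wave with momentum in the Fermi ball lies asymptotically in the span of the first $N$ eigenfunctions, and Plancherel's theorem shows that these waves exhaust the span. No symbolic calculus, G\r{a}rding inequality, kernel estimate or Tauberian theorem is needed, and the boundary requires no separate treatment. The same argument gives strong convergence of the one-body density matrix, and with it the exchange hole and the exchange energy of the free Fermi gas in general domains.
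\end{abstract}

\section{Introduction and main results}

The Pauli principle correlates the positions of electrons even when they do not interact. For the ground state in a large cube at density $\bar\rho$, Wigner and Seitz \cite{WignerSeitz} found that the pair correlation at separation $y$ is
\begin{align}\label{eq:WS}
  P(x,y) \approx -\frac{\bar\rho^2}{4}\, g_3(p_F|y|)^2,
  \qquad g_3(t) = \frac{3(\sin t - t\cos t)}{t^3},
\end{align}
where $p_F = (3\pi^2\bar\rho)^{1/3}$. The Coulomb energy of this ``exchange hole'' is Dirac's exchange energy \cite{Dirac}. Friesecke \cite{Friesecke} proved these formulae, with error estimates, from the explicit eigenfunctions of the cube. For the next-order term of the energy see \cite{CorsoFriesecke}.

In a general region $\Omega\subset\R^n$ the eigenfunctions of $-\Delta$ are unknown, but one usually has Weyl's law \cite{Weyl} for the eigenvalues:
\begin{align}\label{eq:Weyl}
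  \lim_{k\to\infty} k^{-2/n}\lambda_k = \gamma^2,
  \qquad
  \gamma = \frac{2\pi^{1/2}\,\Gamma(\frac n2+1)^{1/n}}{|\Omega|^{1/n}}.
\end{align}
On bounded domains it holds for Dirichlet conditions, and for Neumann conditions if the boundary is Lipschitz, cf.\ \cite{NetrusovSafarov}. The constant $\gamma$ is such that the Fermi ball $B_\gamma = \{|\xi|<\gamma\}$ satisfies
\begin{align}\label{eq:volume}
  |\Omega|\,|B_\gamma| = (2\pi)^n.
\end{align}
Schmidt \cite{Schmidt} showed that, whatever the boundary condition, \eqref{eq:Weyl} implies a local Weyl law: on average, the first $N$ eigenfunctions become equidistributed in $\Omega\times B_\gamma$. From this he derived \eqref{eq:WS} for general domains. His proof first treats product symbols supported away from $\partial\Omega$. It localizes each eigenfunction in frequency by iterated interior elliptic estimates, and then uses the composition formula and the trace formula for pseudodifferential operators. General symbols and the boundary layer are handled afterwards, by a partition of unity and the sharp G\r{a}rding inequality.

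We know of no other proof of the full statement, but two established methods give related results. The first goes back to Carleman \cite{Carleman} and combines estimates for a resolvent, heat or wave kernel with a Tauberian theorem. Heat kernel comparison gives local Weyl laws for Dirichlet eigenfunctions and polyhomogeneous symbols in the work of G\'erard and Leichtnam \cite{GerardLeichtnam} and, on rough domains, of Chatterjee and Galkowski \cite{ChatterjeeGalkowski}. For kernel estimates under general boundary conditions see \cite{Safarov,LiStrohmaier}, and for Schr\"odinger operators on $\R^n$ see \cite{DeleporteLambert}. The second method is variational and compares energies by means of coherent states or the bathtub principle, see, e.g., \cite{Frank,CardenasLafleche}. Closest to the present note is Pagani's observation \cite{Pagani} that Weyl's law and the bathtub principle determine the weak limit of the momentum distribution of Dirichlet eigenfunctions. These variational arguments use the kinetic energy of the eigenfunctions as functions on $\R^n$, which may be infinite for other boundary conditions.

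Our aim is a direct proof of Schmidt's theorem. We expand plane waves in eigenfunctions, so that all derivatives fall on an explicit function. One integration by parts shows that the first $N$ eigenfunctions asymptotically reproduce each plane wave with momentum in $B_\gamma$. By \eqref{eq:volume}, no mass is then left for other momenta. Hence an average over eigenfunctions can be replaced by an average over plane waves, for all bounded operators at once.

Throughout we make the following assumption.
\begin{itemize}
\item[(H)] $\Omega\subset\R^n$ is open, $0<|\Omega|<\infty$, and $(u_k)$ is an orthonormal basis of $L^2(\Omega)$ with $-\Delta u_k = \lambda_k u_k$ in $\Omega$, where $\lambda_1\le\lambda_2\le\ldots$ satisfy \eqref{eq:Weyl}.
\end{itemize}
This is the standing assumption of \cite{Schmidt}, except that $\Omega$ need not be bounded or connected and no boundary condition is named. Functions on $\Omega$ are extended by zero. We write $(v,w) = \int_{\R^n}\overline v\,w$, and $\|\cdot\|$ denotes the $L^2$-norm and the corresponding operator norm. The class $S$ consists of the smooth functions on $\R^{2n}$ that are bounded together with each of their derivatives, and $a^{\rm w}(x,hD)$ is the Weyl quantization of $a\in S$, see Section~\ref{sec:quantization}. The main result is \cite[Theorem~1.1]{Schmidt}:

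\begin{theorem}\label{theo:main}
Assume {\rm (H)}. For every $a\in S$,
$$ \lim_{N\to\infty} N^{-1}\sum_{k=1}^N \big(u_k, a^{\rm w}(x,N^{-1/n}D)u_k\big)
   = (2\pi)^{-n}\int_{\Omega\times B_\gamma} a(x,\xi)\,dx\,d\xi. $$
\end{theorem}

We also recover the other theorems of \cite{Schmidt}, now without pseudodifferential operators. From here on
$$ h = N^{-1/n}. $$
The rescaled one-body matrix, pair correlation function and density are
\begin{gather*}
  Q_N(x,y) = N^{-1}\sum_{k=1}^N u_k\Big(x+\frac{hy}{2}\Big)\,\overline{u_k}\Big(x-\frac{hy}{2}\Big), \\
  P_N = -\frac12|Q_N|^2, \qquad \rho_N = N^{-1}\sum_{k=1}^N|u_k|^2.
\end{gather*}
With $\bar\rho = \chi_\Omega/|\Omega|$ and $g_n(t) = 2^{n/2}\Gamma(\frac n2+1)\,t^{-n/2}J_{n/2}(t)$, where $J_{n/2}$ is the Bessel function, put
\begin{align}\label{eq:Q}
  Q(x,y) = (2\pi)^{-n}\chi_\Omega(x)\int_{B_\gamma} e^{iy\cdot\xi}\,d\xi = \bar\rho(x)\,g_n(\gamma|y|).
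\end{align}
A sequence converges {\em boundedly in measure} on a set if it converges in measure there and is uniformly bounded there for large $N$.

\begin{theorem}\label{theo:matrix}
Assume {\rm (H)}. Then $Q_N\to Q$ in $L^2(\R^{2n})$, $P_N\to-\frac12Q^2$ in $L^1(\R^{2n})$ and $\rho_N\to\bar\rho$ in $L^1(\R^n)$. The first two sequences also converge boundedly in measure on compact subsets of $\Omega\times\R^n$, and the third on compact subsets of $\Omega$.
\end{theorem}

For a determinantal ground state of $N$ free fermions with $m$ spin states, the corresponding quantities $Q_N^\Sp$, $P_N^\Sp$ and $\rho_N^\Sp$ are defined in Section~\ref{sec:gas}. The Fermi momentum is $p_F = \gamma m^{-1/n}$.

\begin{theorem}\label{theo:spin}
Assume {\rm (H)}. For every sequence of determinantal ground states and all spins $s_1,s_2$,
\begin{gather*}
  Q_N^\Sp(x,y,s_1,s_2)\to\frac{\delta_{s_1s_2}}{m}\,\bar\rho(x)\,g_n(p_F|y|), \\
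  P_N^\Sp(x,y)\to-\frac{\bar\rho(x)^2}{2m}\,g_n(p_F|y|)^2,
  \qquad \rho_N^\Sp\to\bar\rho,
\end{gather*}
each in the same senses as in Theorem~\ref{theo:matrix}.
\end{theorem}

For $n=3$ and $m=2$ this contains \eqref{eq:WS}. It also justifies the local density approximation of the exchange energy.

\begin{theorem}\label{theo:exchange}
In the situation of Theorem~\ref{theo:spin} let $n=3$ and $c_{\rm x} = 3(\frac{3}{32\pi m})^{1/3}$. For measurable $A\subset\subset\Omega$,
$$ \lim_{N\to\infty}\int_{A\times\R^3}\frac{P_N^\Sp(x,y)}{|y|}\,dx\,dy
   = -c_{\rm x}\lim_{N\to\infty}\int_A(\rho_N^\Sp)^{4/3}
   = -c_{\rm x}|\Omega|^{-4/3}|A|. $$
\end{theorem}

Theorems~\ref{theo:matrix}--\ref{theo:exchange} comprise Theorems 1.2--1.8 of \cite{Schmidt}. (The minus sign in the last formula is missing from the statement given there.)

Several ingredients of the proof are borrowed. Berezin \cite{Berezin} and Li and Yau \cite{LiYau} tested eigenfunctions against plane waves to bound sums of eigenvalues. For the same purpose Kr\"oger \cite{Kroeger} used the part of a plane wave orthogonal to $u_1,\ldots,u_N$, averaged over a ball of momenta, and plane waves with a cut-off appear, e.g., in \cite{HPS}. Lemma~\ref{lemma:waves}(ii) is the standard computation of the Wigner measure of a modulated function, cf.\ \cite{LionsPaul}. Equality of norms is already used to obtain strong convergence in \cite{Schmidt}, after the local Weyl law has been proved. What we add is that these ideas give strong convergence at the outset (Lemma~\ref{lemma:exhaust}), so that the local Weyl law becomes a corollary.

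Section~\ref{sec:background} fixes definitions. Section~\ref{sec:local} contains the whole proof of Theorem~\ref{theo:main}. Theorem~\ref{theo:matrix} is proved in Section~\ref{sec:correlation}, and Theorems~\ref{theo:spin} and~\ref{theo:exchange} in Section~\ref{sec:spin}.

\section{Free fermions and Weyl quantization}\label{sec:background}

Only the second of the following two paragraphs is needed for Theorem~\ref{theo:main}.

\subsection{Ground states of the free Fermi gas}\label{sec:gas}

Let $\Sp$ be a set of $m$ spin states. The functions $u_k\otimes\delta_s$ form an orthonormal basis of $L^2(\Omega\times\Sp)$ with energies $\lambda_k$. Let $V_M$ be the span of those with $k\le M$. The Slater determinant of orthonormal functions $\psi_1,\ldots,\psi_N$ is a ground state if they fill the $N$ lowest levels. This means that
\begin{align}\label{eq:ground}
  V_M\subset\spn\{\psi_1,\ldots,\psi_N\}\subset V_{M'},
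\end{align}
where $M = \#\{k:\lambda_k<\lambda_{\lceil N/m\rceil}\}$ and $M' = \#\{k:\lambda_k\le\lambda_{\lceil N/m\rceil}\}$. We set
\begin{gather*}
  Q_N^\Sp(x,y,s_1,s_2) = N^{-1}\sum_{i=1}^N\psi_i\Big(x+\frac{hy}{2},s_1\Big)\,\overline{\psi_i}\Big(x-\frac{hy}{2},s_2\Big), \\
  P_N^\Sp = -\frac12\sum_{s_1,s_2\in\Sp}|Q_N^\Sp(\cdot,\cdot,s_1,s_2)|^2,
  \qquad
  \rho_N^\Sp = N^{-1}\sum_{s\in\Sp}\sum_{i=1}^N|\psi_i(\cdot,s)|^2.
\end{gather*}
These functions depend only on the span of the $\psi_i$. For the gas in the dilated region $N^{1/n}\Omega$, with one- and two-body densities $\varrho_1$ and $\varrho_2$, the number $P_N^\Sp(x,y)$ is the value of $\varrho_2-\frac12\varrho_1\otimes\varrho_1$ at the pair of points $N^{1/n}x\pm y/2$, cf.\ \cite[Section~2.1]{Schmidt}.

\subsection{Weyl operators and Wigner functions}\label{sec:quantization}

We use the Fourier transform $\widehat v(\xi) = \int e^{-ix\cdot\xi}v(x)\,dx$. For $a\in S$ and a Schwartz function $v$,
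$$ a^{\rm w}(x,hD)v(x) = (2\pi)^{-n}\iint e^{i(x-y)\cdot\eta}\,a\Big(\frac{x+y}{2},h\eta\Big)v(y)\,dy\,d\eta. $$
In midpoint and difference variables this definition reads
\begin{align}\label{eq:Wigner}
  \big(v,a^{\rm w}(x,hD)v\big) = \iint a(x,h\eta)\,W_v(x,\eta)\,dx\,d\eta,
\end{align}
with the Wigner function
$$ W_v(x,\eta) = (2\pi)^{-n}\int e^{-iy\cdot\eta}\,v\Big(x+\frac y2\Big)\,\overline v\Big(x-\frac y2\Big)\,dy. $$
This is a Schwartz function, and $\int W_v(x,\eta)\,d\eta = |v(x)|^2$ by Fourier inversion.

We quote only one fact about these operators, the Calder\'on--Vaillancourt theorem \cite[Theorem~4.23]{Zworski}: for $a\in S$ they extend to bounded operators on $L^2(\R^n)$, and
\begin{align}\label{eq:CV}
  \sup_{0<h\le1}\|a^{\rm w}(x,hD)\|<\infty.
\end{align}
As in \cite{Schmidt}, it is this extension that defines the terms in Theorem~\ref{theo:main}.

\section{Spectral asymptotics from plane waves}\label{sec:local}

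Let $\Pi_N$ be the orthogonal projection onto $\spn\{u_1,\ldots,u_N\}$. We first consider a single momentum.

\begin{lemma}\label{lemma:waves}
Fix $\varphi\in L^2(\Omega)$ and $\xi\in B_\gamma$, and let $v(x) = \varphi(x)e^{ix\cdot\xi/h}$. As $N\to\infty$,
\begin{itemize}
\item[(i)] $\|v-\Pi_Nv\|\to0$,
\item[(ii)] $\big(v,a^{\rm w}(x,hD)v\big)\to\int_\Omega a(x,\xi)|\varphi(x)|^2\,dx$ for every $a\in S$.
\end{itemize}
\end{lemma}

\Proof The map $\varphi\mapsto v$ is an isometry, and the operators $\Pi_N$ and $a^{\rm w}(x,hD)$ are bounded uniformly in $N$. By density we may therefore assume that $\varphi\in C_c^\infty(\Omega)$.

(i) The function
$$ r = (-h^2\Delta-|\xi|^2)v = -(2ih\,\xi\cdot\nabla\varphi+h^2\Delta\varphi)\,e^{ix\cdot\xi/h} $$
has norm $O(h)$. Since $v\in C_c^\infty(\Omega)$, integration by parts gives $(u_k,r) = (h^2\lambda_k-|\xi|^2)(u_k,v)$. By \eqref{eq:Weyl}, $h^2\lambda_{N+1}-|\xi|^2\to\gamma^2-|\xi|^2>0$. Hence, for large $N$,
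$$ \|v-\Pi_Nv\|^2 = \sum_{k>N}|(u_k,v)|^2\le\frac{\|r\|^2}{(h^2\lambda_{N+1}-|\xi|^2)^2}\to0. $$

(ii) We have $W_v(x,\eta) = W_\varphi(x,\eta-\xi/h)$. So \eqref{eq:Wigner} and dominated convergence give
$$ \big(v,a^{\rm w}(x,hD)v\big) = \iint a(x,\xi+h\eta)\,W_\varphi(x,\eta)\,dx\,d\eta
   \to\int a(x,\xi)|\varphi(x)|^2\,dx. $$
\eop

We apply the lemma with $\varphi = \chi_\Omega$, that is, to the plane waves
$$ e_\xi(x) = \chi_\Omega(x)\,e^{ix\cdot\xi/h}. $$
Their projections are $\Pi_Ne_\xi = \sum_{k\le N}\overline{\widehat{u_k}(\xi/h)}\,u_k$. By Plancherel's theorem,
$$ (2\pi)^{-n}\int\widehat{u_j}(\xi/h)\,\overline{\widehat{u_k}(\xi/h)}\,d\xi = h^n\delta_{jk} = N^{-1}\delta_{jk}. $$
Consequently every bounded operator $T$ on $L^2(\R^n)$ satisfies
\begin{align}\label{eq:average}
  N^{-1}\sum_{k=1}^N(u_k,Tu_k) = (2\pi)^{-n}\int_{\R^n}(\Pi_Ne_\xi,T\,\Pi_Ne_\xi)\,d\xi.
\end{align}

\begin{lemma}\label{lemma:exhaust}
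As functions of $(x,\xi)$, both $\Pi_Ne_\xi$ and $\chi_{B_\gamma}(\xi)e_\xi$ are unit vectors in the space $L^2(\R^{2n},(2\pi)^{-n}dx\,d\xi)$. Their distance $\eps_N$ in this space tends to zero.
\end{lemma}

\Proof By \eqref{eq:average} with $T=1$ and by \eqref{eq:volume},
$$ \int_{\R^n}\|\Pi_Ne_\xi\|^2\,d\xi = (2\pi)^n = \int_{B_\gamma}\|e_\xi\|^2\,d\xi, $$
which is the first claim. Subtracting $\int_{B_\gamma}\|\Pi_Ne_\xi\|^2\,d\xi$ from both sides we obtain
$$ \int_{\R^n\setminus B_\gamma}\|\Pi_Ne_\xi\|^2\,d\xi = \int_{B_\gamma}\|e_\xi-\Pi_Ne_\xi\|^2\,d\xi. $$
The sum of these two equal integrals is $(2\pi)^n\eps_N^2$. The integrand on the right is at most $|\Omega|$ and tends to zero pointwise by Lemma~\ref{lemma:waves}(i). Thus $\eps_N\to0$ by dominated convergence. \eop

\noindent{\em Proof of Theorem~\ref{theo:main}.} For unit vectors $f$ and $g$ one has $|(f,Tf)-(g,Tg)|\le2\|T\|\,\|f-g\|$. We apply this to the two vectors of Lemma~\ref{lemma:exhaust}, with $T$ acting in the variable $x$. In view of \eqref{eq:average},
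$$ \bigg|N^{-1}\sum_{k=1}^N(u_k,Tu_k)-(2\pi)^{-n}\int_{B_\gamma}(e_\xi,Te_\xi)\,d\xi\bigg|\le2\|T\|\,\eps_N. $$
Now take $T = a^{\rm w}(x,hD)$. By \eqref{eq:CV}, the right hand side tends to zero and $(e_\xi,Te_\xi)$ is bounded uniformly in $\xi$ and $N$. By Lemma~\ref{lemma:waves}(ii), $(e_\xi,Te_\xi)\to\int_\Omega a(x,\xi)\,dx$ for each $\xi\in B_\gamma$. Dominated convergence completes the proof. \eop

\section{Correlation asymptotics of eigenfunctions}\label{sec:correlation}

The $L^2$-convergence in Theorem~\ref{theo:matrix} is essentially Lemma~\ref{lemma:exhaust} after a Fourier transform. For the local bounds we use the familiar device of lifting eigenfunctions to harmonic functions of one more variable, cf.\ \cite{Lin}.

\begin{lemma}\label{lemma:bound}
There is a constant $C$ such that $\rho_N(x)\le C$ for all $N$ and all $x\in\Omega$ with $\dist(x,\partial\Omega)>h$.
\end{lemma}

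\Proof By \eqref{eq:Weyl} there is a constant $\kappa$ with $h|\lambda_k|^{1/2}\le\kappa$ whenever $k\le N$. Fix $x$ and set
$$ F(z,t) = \sum_{k=1}^N\overline{u_k}(x)\,u_k(z)\,e^{t\sqrt{\lambda_k}}, $$
where the root is imaginary if $\lambda_k<0$. Then $F$ is harmonic in $\Omega\times\R$ and $F(x,0) = N\rho_N(x)$. By orthonormality, $\|F(\cdot,t)\|^2\le e^{2\kappa}N\rho_N(x)$ for $|t|\le h$. The mean value property on the ball of radius $h$ about $(x,0)$ and the Cauchy--Schwarz inequality give
$$ N^2\rho_N(x)^2\le c_n\,h^{-n-1}\int_{-h}^h\|F(\cdot,t)\|^2\,dt\le2c_n\,e^{2\kappa}N^2\rho_N(x), $$
where $1/c_n$ is the volume of the unit ball in $\R^{n+1}$. \eop

We will also use the continuity of linear changes of variables. If $f_N\to f$ in $L^2(\R^{2n})$ and $L_N\to L$ in $GL(2n,\R)$, then
\begin{align}\label{eq:linear}
  f_N\circ L_N\to f\circ L\quad\mbox{in }L^2(\R^{2n}).
\end{align}
This is clear for $f_N = f\in C_c(\R^{2n})$. It follows in general because the composition operators are uniformly bounded. \smallskip

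\noindent{\em Proof of Theorem~\ref{theo:matrix}.} Following \cite{Schmidt}, we pass to an unsymmetrized kernel,
$$ \tilde Q_N(x,y) = N^{-1}\sum_{k=1}^Nu_k(x)\,\overline{u_k}(x-hy). $$
The substitution $z = x-hy$ shows that its Fourier transform in $y$ is $e^{-ix\cdot\xi/h}\,\Pi_Ne_\xi(x)$. By \eqref{eq:Q}, that of $Q$ is $e^{-ix\cdot\xi/h}\chi_{B_\gamma}(\xi)e_\xi(x)$. Hence
$$ \|\tilde Q_N-Q\|_{L^2(\R^{2n})} = \eps_N\to0. $$
Since $Q_N(x,y) = \tilde Q_N(x+hy/2,y)$, we get $Q_N\to Q$ in $L^2$ from \eqref{eq:linear}, and therefore $P_N\to-\frac12Q^2$ in $L^1$.

Likewise $|\tilde Q_N|^2\to Q^2$ in $L^1(\R^{2n})$. Orthonormality gives $\int|\tilde Q_N(x,y)|^2\,dy = \rho_N(x)$, while Plancherel's theorem and \eqref{eq:volume} give $\int Q(x,y)^2\,dy = \bar\rho(x)$. So $\rho_N\to\bar\rho$ in $L^1(\R^n)$.

In particular all three sequences converge in measure. The bounds on compact sets follow from Lemma~\ref{lemma:bound} and the Cauchy--Schwarz inequality
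\begin{align}\label{eq:CS}
  |Q_N(x,y)|^2\le\rho_N(x+hy/2)\,\rho_N(x-hy/2).
\end{align}
\eop

\section{Exchange effects for the free Fermi gas}\label{sec:spin}

It remains to include spin. As in \cite{Friesecke,Schmidt}, the point is that a partially filled top level is negligible. \smallskip

\noindent{\em Proof of Theorem~\ref{theo:spin}.} Let $M$ and $M'$ be as in \eqref{eq:ground}. Since $\lambda_{M+1} = \lambda_{\lceil N/m\rceil} = \lambda_{M'}$, Weyl's law shows that $M/N$ and $M'/N$ both tend to $1/m$. After a change of orthonormal basis we may assume that $\psi_1,\ldots,\psi_{mM}$ are the functions $u_k\otimes\delta_s$ with $k\le M$. Then
\begin{align*}
  Q_N^\Sp(x,y,s_1,s_2) &= \frac MN\,Q_M\big(x,(M/N)^{1/n}y\big)\,\delta_{s_1s_2}+R_N(x,y,s_1,s_2), \\
  \rho_N^\Sp &= \frac{mM}{N}\,\rho_M+r_N,
\end{align*}
where $Q_M$ is formed with the scale $M^{-1/n}$, and $R_N$ and $r_N$ collect the terms with $i>mM$. The substitution $(x,y)\mapsto(x+hy/2,\,x-hy/2)$ multiplies volumes by $1/N$, so orthonormality of the $\psi_i$ gives
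$$ \sum_{s_1,s_2\in\Sp}\|R_N(\cdot,\cdot,s_1,s_2)\|_{L^2(\R^{2n})}^2 = \|r_N\|_{L^1(\R^n)} = \frac{N-mM}{N}\to0. $$
By Theorem~\ref{theo:matrix} and \eqref{eq:linear}, $Q_N^\Sp\to m^{-1}Q(x,m^{-1/n}y)\,\delta_{s_1s_2}$ in $L^2$ and $\rho_N^\Sp\to\bar\rho$ in $L^1$. Squaring and summing over the spins gives the $L^1$-limit of $P_N^\Sp$.

Finally, extend $\psi_1,\ldots,\psi_N$ to an orthonormal basis of $V_{M'}$. This shows that $\rho_N^\Sp\le\frac{mM'}{N}\rho_{M'}$. The bounds on compact sets now follow from Lemma~\ref{lemma:bound} and from \eqref{eq:CS}, which holds equally for $Q_N^\Sp$ and $\rho_N^\Sp$. \eop

\noindent{\em Proof of Theorem~\ref{theo:exchange}.} Since $\rho_N^\Sp\to|\Omega|^{-1}$ boundedly in measure on $A$, we have $\int_A(\rho_N^\Sp)^{4/3}\to|\Omega|^{-4/3}|A|$.

On $A\times B_1$ the weight $|y|^{-1}$ is integrable and $P_N^\Sp$ converges boundedly in measure. On $A\times(\R^3\setminus B_1)$ the weight is bounded and $P_N^\Sp$ converges in $L^1$. Therefore
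$$ \int_{A\times\R^3}\frac{P_N^\Sp(x,y)}{|y|}\,dx\,dy\to-\frac{2\pi|A|}{m|\Omega|^2p_F^2}\int_0^\infty t\,g_3(t)^2\,dt. $$
Let $j_0(t) = t^{-1}\sin t$ and $j_1 = -j_0'$. Then $g_3 = 3j_1/t$ and $j_1' = j_0-2j_1/t$. It follows that $t\,g_3^2 = -\frac94(j_0^2+j_1^2)'$, so the last integral equals $\frac94$. As $p_F^3 = 6\pi^2/(m|\Omega|)$, the limit is
$$ -\frac{3p_F|A|}{4\pi|\Omega|} = -c_{\rm x}|\Omega|^{-4/3}|A|. $$
\eop

\end{document}
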